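# Global Reeb stability for singular and derived foliations without flatness or local connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toën and Vezzosi proved that a transversely smooth derived foliation on a smooth proper complex variety is a fibration over an orbifold as soon as it has one compact leaf with finite holonomy. They assume that the foliation is smooth in codimension 2, flat and locally connected. We remove flatness and local connectedness, and we extend the theorem to normal compact spaces of Fujiki's class $\mathcal C$. We also show that meromorphic integrability alone forces the same conclusion. Examples show that the remaining hypotheses cannot be dropped.

## 1. Introduction

### 1.1 Previous results

Pereira [Pe] proved that if a regular holomorphic foliation on a compact Kähler manifold has one compact leaf with finite holonomy, then all leaves are compact with finite holonomy. Ribón [Ri] has recently described the set of compact leaves in the same regular setting. For singular foliations, the strongest stability theorem known to me is the following.

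**Theorem (Toën–Vezzosi [TV, §6.5]).** *Let $\mathcal F$ be a transversely smooth derived foliation on a smooth proper connected complex variety $X$. Assume that $\mathcal F$ is*

1. *smooth in codimension 2: its singular set has codimension at least 2;*
2. *flat: the local maps defining it are flat;*
3. *locally connected: on a basis of open sets, it is defined by maps with connected fibres.*

*Then $\mathcal F$ has a compact leaf with finite holonomy if and only if $\mathcal F\simeq\pi^*(0)$ for a flat surjective morphism $\pi$, with connected fibres, onto a smooth proper effective Deligne–Mumford stack. Equivalently, the analytic leaf space of $\mathcal F$ is proper and algebraizable.*

Hypotheses 2 and 3 are used to construct the leaf space on which their proof rests. They are restrictive: hypothesis 3 already fails for ordinary conic bundles (§8).

There is related work under different hypotheses. Druel [Dr] (weakly regular case) and Chaudhuri–Liu [CL] (corank one) show that algebraically integrable foliations with canonical singularities on $\mathbb Q$-factorial klt projective varieties are induced by morphisms. Martínez and Verjovsky [MV] study analytic quotients under bounds on leaf volumes. They point out in [MV, §10.6] that Malgrange's local factorization theorem does not by itself describe the global quotient.

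### 1.2 Setting

Throughout, $X$ is a connected, normal, second countable complex space of dimension $n$, and $1\le q\le n$.

A *Haefliger structure* $\mathcal F$ of codimension $q$ is given by an open cover $(U_i)$ and holomorphic maps $f_i:U_i\to\mathbb C^q$, each a submersion on a dense open set. Near every point of $U_i\cap U_j$ we require $f_j=\gamma\circ f_i$ for some germ of biholomorphism $\gamma$.

- A *chart* is a holomorphic map whose germs are all of the form $\gamma\circ f_i$.
- The *singular set* $S$ consists of the points where $X$ is singular or the charts are not submersions. It is a nowhere dense closed analytic set. Outside $S$ we put $T_{\mathcal F}=\ker df_i$.
- The fibres of charts generate the *leaf topology*. Its connected components are the *leaves*. Leaves pass through $S$ and may have dimension greater than $n-q$. Compactness of a leaf refers to this topology. Holonomy is recalled in §2.2.
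- A leaf $L$ is *tame* if it contains at least one point $x$ such that either $\operatorname{codim}_xS\ge2$ (this includes $x\notin S$) or $\dim_xL=n-q$.
- A *complete first integral* is a meromorphic map $\varphi:X\dashrightarrow B$ to a compact Kähler manifold such that $\ker d\varphi=T_{\mathcal F}$ on a dense open set.

All leaves are tame if $\operatorname{codim}S\ge2$, and also if the charts are flat.

An *orbifold* is a smooth, effective, separated analytic Deligne–Mumford stack. A map $\pi:X\to M$ to a smooth Deligne–Mumford stack *defines* $\mathcal F$ if its local lifts to étale coordinate charts of $M$ are charts of $\mathcal F$.

### 1.3 New results

**Theorem A.** *Let $X$ be compact and in class $\mathcal C$, and let $\mathcal F$ be a Haefliger structure whose leaves are all tame. The following are equivalent.*

- (a) *Some leaf is compact with finite holonomy.*
- (b) *The union of the compact leaves is not contained in a countable union of nowhere dense locally closed analytic sets.*
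- (c) *$\mathcal F$ has a complete first integral.*
- (d) *Every leaf is compact with finite holonomy.*

*If $\operatorname{codim}S\ge2$, they are also equivalent to:*

- (e) *$\mathcal F$ is defined by a surjective holomorphic map $\pi:X\to M$, with connected fibres, onto a compact orbifold.*

*In that case $(M,\pi)$ is unique. The fibres of $\pi$ are the holonomy coverings of the leaves, and the isotropy groups of $M$ are the holonomy groups. If $X$ is algebraic, so are $M$ and $\pi$.*

The main step needs no compactness or Kähler hypothesis on $X$.

**Theorem B.** *Let $\mathcal F$ be any Haefliger structure on $X$.*

1. *If $\mathcal F$ has a complete first integral, every tame leaf is properly embedded as a closed analytic subset of $X$ and has finite holonomy.*
2. *Suppose $X$ is Zariski open in an irreducible compact space of class $\mathcal C$, and some leaf is compact with finite holonomy. Then $\mathcal F$ has a complete first integral.*

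**Corollary C.** *Let $\mathcal F$ be a transversely smooth derived foliation of codimension $q$ on a smooth proper connected complex variety $X$. Assume only that it is smooth in codimension 2. The following are equivalent.*

1. *Some leaf is compact with finite holonomy.*
2. *$\mathcal F$ has $q$ algebraically independent rational first integrals.*
3. *$\mathcal F\simeq\pi^*(0)$ for a surjective morphism $\pi$, with connected fibres, onto a smooth proper effective Deligne–Mumford stack.*

This contains the Toën–Vezzosi theorem (see §7). There is also a consequence with no derived geometry in its statement.

**Corollary D.** *On a compact Kähler manifold, consider a singular holomorphic foliation with locally free conormal sheaf and singular set of codimension at least 3. If it is induced by a meromorphic map to a compact complex space, then it is induced by a holomorphic map onto a compact orbifold.*

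Theorem A also applies, in every corank, to the quasi-smooth foliations of Cascini and Spicer [CS] on normal projective varieties. By definition these have local first integrals that are submersions outside codimension 2, so Corollary 3.2 makes them Haefliger structures.

Without flatness, a leaf can be larger than every limit of general leaves, so the usual limiting argument does not reach it. We show instead that a meromorphic first integral descends to a full ball in $\mathbb C^q$, even when the chart is not an open map (§3). This realizes the holonomy covering of a leaf as a connected component of a space that is finite over $X$ (§4). The leaf space is constructed only afterwards.

## 2. Preliminaries

### 2.1 Quoted results

We use freely the theorems of Remmert and Grauert on proper maps, the embedding theorem for Stein manifolds, and Riemann's extension theorem across codimension 2 on normal spaces. The *identity principle* says that a closed analytic subset of a connected normal space is the whole space as soon as it has an interior point. We also use the following.

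**(Q1)** (Oka [Ok], Docquier–Grauert [DG].) Let $\Omega$ be a connected Hausdorff manifold with a local biholomorphism to $\mathbb C^q$, where $q\ge2$. Suppose every open holomorphic embedding of a Hartogs figure $D\subset\Delta^q$ into $\Omega$ extends to a holomorphic map $\Delta^q\to\Omega$. Then $\Omega$ is Stein.

**(Q2)** (Ivashkovich [Iv].) A meromorphic map from a Hartogs figure $D\subset\Delta^q$ to a compact Kähler manifold extends meromorphically to $\Delta^q$.

**(Q3)** (Fujiki [Fu], Varouchas [Va].) An irreducible compact space is in class $\mathcal C$ if it is a meromorphic image of a compact Kähler manifold. It then has a proper modification that is a compact Kähler manifold.

**(Q4)** (Barlet [Ba], Fujiki [Fu], Lieberman [Li].) The compact $p$-cycles of a compact Kähler manifold form a reduced complex space with analytic incidence set. Its connected components are compact, and volume is constant on each. The cycles supported in a given open set form an open subset. A holomorphic family of compact submanifolds has a holomorphic classifying map.

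**(Q5)** (Artin [Ar, Thm. 7.3]; see also [Ue].) Analytification is an equivalence between proper algebraic spaces over $\mathbb C$ and compact Moishezon spaces, and GAGA holds for them. A holomorphic image of an irreducible compact Moishezon space is Moishezon.

**(Q6)** (Malgrange [Ma, Thm. 3.1].) Let $\omega_1,\dots,\omega_q$ be an integrable system of holomorphic 1-forms on a manifold, whose wedge product vanishes only in codimension at least 3. Locally, the module they generate is generated by $df_1,\dots,df_q$ for some holomorphic functions $f_i$.

**(Q7)** ([TV, §§5.4–5.5]; used only for Corollary C.) On a complex manifold, a transversely smooth derived foliation that is smooth in codimension 2 is locally $f^*(0)$ for a holomorphic map $f$ to $\mathbb C^q$. It is determined up to equivalence by its conormal bundle, viewed as a subsheaf of $\Omega^1$. On a proper variety, analytification of almost perfect derived foliations is an equivalence compatible with pull-backs.

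### 2.2 The space of charts

Let $f$ be a holomorphic map to $\mathbb C^q$ that is a submersion on a dense open set. The image of every neighbourhood of a point $x$ has interior points. This gives the following rule.

**Cancellation.** If $G,G'$ are holomorphic or meromorphic germs at $f(x)$ and $G\circ f=G'\circ f$ near $x$, then $G=G'$.

Let $E$ be the set of germs of charts of $\mathcal F$. It is an open subset of the étalé space of $\mathcal O_X^q$, which is Hausdorff by the identity principle. The projection $\rho:E\to X$ is a local homeomorphism, so $E$ is a normal complex space (not second countable). Evaluation of germs is a holomorphic map
$$\varepsilon:E\to\mathbb C^q .$$
Put $E_t=\varepsilon^{-1}(t)$. A germ of biholomorphism $\gamma:(\mathbb C^q,t)\to(\mathbb C^q,t')$ induces, by composition, a homeomorphism $\gamma_*:E_t\to E_{t'}$.

Give $\mathrm{Diff}(\mathbb C^q,0)$ the discrete topology. For a chart $f$, the map $(y,\gamma)\mapsto(\gamma\circ f)_y$ identifies $f^{-1}(0)\times\mathrm{Diff}(\mathbb C^q,0)$ with the part of $E_0$ over $f^{-1}(0)$. Hence $E_0$ is a principal $\mathrm{Diff}(\mathbb C^q,0)$-bundle over $X$ with its leaf topology.

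Each connected component $\tilde L$ of $E_0$ is therefore a Galois covering of a leaf $L$. This is the *holonomy covering*, and its stabilizer $H\subset\mathrm{Diff}(\mathbb C^q,0)$ is the *holonomy group*. The components of $E_t$ are open in $E_t$, since analytic sets are locally connected. Note that
$$\tilde L\text{ is compact}\iff L\text{ is compact and }H\text{ is finite}.$$
Lemma 6.1 shows that these notions agree with those of [TV] whenever the latter are defined.

## 3. Descent of first integrals

**Theorem 3.1.** *Let $U$ be normal, and let $f:U\to\mathbb C^q$ be a submersion outside a closed analytic set $\Sigma\supset\operatorname{Sing}U$ of codimension at least 2. Let $\varphi$ be either a holomorphic map from $U$ to $B=\mathbb C^m$, or a meromorphic map from $U$ to a compact Kähler manifold $B$. Assume $\ker df\subset\ker d\varphi$ on a dense open set.*

*Then for every $x\in U$ there is a unique holomorphic, respectively meromorphic, germ $G$ at $f(x)$ with $\varphi=G\circ f$ near $x$.*

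For smooth $U$ and holomorphic $\varphi$ this is Malgrange's theorem [Ma, Thm. 2.1.1]. The proof below does not use it.

*Proof.* Uniqueness is cancellation. We may assume $U$ connected, so that $U\setminus\Sigma$ is connected.

Let $\mathcal G$ be the étalé space over $\mathbb C^q$ of the sheaf of holomorphic, respectively meromorphic, maps to $B$. It is Hausdorff. It has a local biholomorphism $\tau:\mathcal G\to\mathbb C^q$ and a tautological map $\mathbf G:\mathcal G\dashrightarrow B$.

*Step 1: factorization outside $\Sigma$.* Near $y\notin\Sigma$, choose coordinates in which $f$ is the projection $\Delta^q\times\Delta^p\to\Delta^q$. Let $I$ be the indeterminacy set of $\varphi$. Choose $w_0$ with $\Delta^q\times\{w_0\}\not\subset I$, and put $G=\varphi(\cdot,w_0)$. If $(t,w_0)\notin I$, then $\varphi$ is constant on the connected set $(\{t\}\times\Delta^p)\setminus I$. So $\varphi=G\circ f$ near $y$.

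Sending $y$ to the germ of $G$ at $f(y)$ defines a holomorphic map $\sigma:U\setminus\Sigma\to\mathcal G$ with $\tau\sigma=f$ and $\mathbf G\circ\sigma=\varphi$. Let $\Omega$ be the connected component of $\mathcal G$ containing its image.

*Step 2: $\Omega$ is Stein.* If $q=1$, then $\Omega$ is a non-compact Riemann surface. Let $q\ge2$, and let $h:D\to\Omega$ be an open embedding of a Hartogs figure.

By Hartogs' theorem, $\tau h$ extends to $j:\Delta^q\to\mathbb C^q$. The reciprocal of its Jacobian extends too, so $j$ is a local biholomorphism. By Hartogs' theorem, respectively (Q2), the map $\mathbf G\circ h$ extends to a map $\Psi$ on $\Delta^q$.

Send $z\in\Delta^q$ to the germ at $j(z)$ of $\Psi\circ j_z^{-1}$, where $j_z$ is the germ of $j$ at $z$. This is a holomorphic map $\Delta^q\to\Omega$ extending $h$. By (Q1), $\Omega$ is Stein.

*Step 3: extension across $\Sigma$.* Embed $\Omega$ as a closed submanifold of $\mathbb C^N$. Since $U$ is normal and $\operatorname{codim}\Sigma\ge2$, the map $\sigma$ extends to $U\to\mathbb C^N$. By continuity the extension takes values in $\Omega$ and satisfies $\tau\sigma=f$.

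Put $G=\sigma(x)$. A neighbourhood of $x$ is mapped into the sheet of $\mathcal G$ defined by a representative of $G$. On that neighbourhood $\varphi=\mathbf G\circ\sigma=G\circ f$. ∎

**Corollary 3.2.** *Let $f,f':U\to\mathbb C^q$ be submersions outside codimension 2, with $\ker df=\ker df'$ on a dense open set. Then near each point $f'=\gamma\circ f$ for a unique germ of biholomorphism $\gamma$.*

*Proof.* Apply Theorem 3.1 in both directions. The two germs obtained are mutually inverse by cancellation. ∎

## 4. Proof of Theorem B(1)

Let $\varphi:X\dashrightarrow B$ be a complete first integral, with graph $\Gamma_\varphi\subset X\times B$. Let $x\in L$ be a point as in the definition of tameness, and let $f$ be a chart near $x$ with $f(x)=0$.

**Lemma 4.1.** *There are a ball $V\subset\mathbb C^q$ about $0$, a connected open neighbourhood $U$ of $x$ with $f(U)\subset V$, and an irreducible closed analytic set $W\subset V\times X$ of dimension $n$, such that $(f(y),y)\in W$ for all $y$ in a non-empty open subset of $U$.*

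*Proof.* We first find $V$, $U$, and an irreducible closed analytic set $\Gamma\subset V\times B$ of dimension $q$, such that $(f,\varphi)$ maps a non-empty open set $U_1\subset U$ into $\Gamma$.

*Case $\operatorname{codim}_xS\ge2$.* By Theorem 3.1, $\varphi=G\circ f$ near $x$, with $G$ meromorphic on a ball $V$. Let $\Gamma$ be the graph of $G$.

*Case $\dim_xL=n-q$.* Choose a germ $g:(X,x)\to(\mathbb C^{n-q},0)$ such that $x$ is isolated in $(f,g)^{-1}(0)$. There are a connected neighbourhood $U$ and balls $V,V'$ such that $(f,g):U\to V\times V'$ is finite and surjective. Choose $y\in U\setminus S$ at which $\varphi$ is holomorphic and $(f,g)$ is a local biholomorphism.

Let $\Gamma'$ be the irreducible component of $\Gamma_\varphi\cap\big(g^{-1}(g(y))\times B\big)$ through $(y,\varphi(y))$. It has dimension $q$, and $f\times\mathrm{id}:\Gamma'\to V\times B$ is finite. Let $\Gamma$ be its image. In the coordinates $(f,g)$ near $y$, the map $\varphi$ does not depend on $g$. So $(f,\varphi)$ maps a neighbourhood of $y$ into $\Gamma$.

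In both cases, shrink $U_1$ so that $f$ is a submersion on it and $\varphi=\varphi_0\circ f$, with $\varphi_0$ an injective immersion on $f(U_1)$. The graph of $\varphi_0$ is a $q$-dimensional manifold inside $\Gamma$, so it meets the smooth locus of $\Gamma$. After shrinking again, $U_1$ is connected and this graph is open in $\Gamma$. Put
$$Z=\{(t,y,b)\in V\times X\times B:\ (t,b)\in\Gamma,\ (y,b)\in\Gamma_\varphi\}.$$
Consider the open subset of $Z$ where $y\in U_1$ and $(t,b)$ lies on the graph of $\varphi_0$. Since $\varphi_0$ is injective, this subset is the $n$-dimensional manifold $\{(f(y),y,\varphi(y)):y\in U_1\}$.

Let $W$ be the image in $V\times X$ of the irreducible component of $Z$ containing this manifold. Since $B$ is compact, $W$ is closed and analytic. It is irreducible of dimension $n$. ∎

Let $\tilde L$ be the component of $E_0$ containing the germ $f_x$. Let $E'$ be the component of $\varepsilon^{-1}(V)$ containing $\tilde L$. It contains $f_y$ for every $y\in U$.

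*Step 1: $E'$ is an open subset of the normalization of $W$.* The map $\iota=(\varepsilon,\rho):E'\to V\times X$ sends a non-empty open set into $W$. By the identity principle, $\iota(E')\subset W$.

Near a point $e\in E'$, the map $\iota$ is an isomorphism onto the graph of a chart representing $e$. The germ of this graph is normal of dimension $n$, so it is an irreducible component of the germ $(W,\iota(e))$.

The points of the normalization $W^\nu$ are exactly the irreducible components of the germs of $W$. Hence $\iota$ lifts to a local isomorphism $E'\to W^\nu$. This lift is injective, because a germ of a map is determined by its graph.

From now on we regard $E'$ as an open subset of $W^\nu$. The projections $a:W^\nu\to V$ and $b:W^\nu\to X$ extend $\varepsilon$ and $\rho$. Put $W_0=a^{-1}(0)$. The map $b:W_0\to X$ is finite, and $\tilde L$ is open in $W_0$.

*Step 2: $\tilde L$ is closed in $W_0$.* Let $w\in W_0$ lie in the closure of $\tilde L$, and let $h$ be a chart near $b(w)$. Choose an open neighbourhood $N\subset W^\nu$ of $w$ such that $h$ is defined on $b(N)$ and $N\cap W_0$ is connected. Choose $e\in N\cap\tilde L$.

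Both $e$ and $h_{b(e)}$ are germs of charts at $b(e)$. So there is an injective holomorphic map $\delta:V_1\to\mathbb C^q$, defined on a ball $V_1\subset V$ about $0$, such that
$$h\circ b=\delta\circ a\quad\text{near }e.$$
Let $N_1$ be the component of $N\cap a^{-1}(V_1)$ containing the connected set $N\cap W_0$. It is normal, so the displayed equality holds on all of $N_1$. Thus $f'=\delta^{-1}\circ h$ is a chart defined on a neighbourhood of $b(N_1)$, and $a=f'\circ b$ on $N_1$.

The map $N\cap W_0\to E_0$ given by $w'\mapsto f'_{b(w')}$ is continuous and sends $e$ to $e$. Its image therefore lies in $\tilde L$. In particular $f'_{b(w)}\in\tilde L$.

The branch of $W$ corresponding to $w$ has dimension $n$ and lies in the graph of $f'$. It therefore equals the germ of that graph. By the identification in Step 1, $w=f'_{b(w)}\in\tilde L$.

*Conclusion.* The map $\rho:\tilde L\to X$ is the restriction of a finite map to a closed subset, so it is finite. Its non-empty fibres are free $H$-orbits, so $H$ is finite. Moreover $L\to X$ is proper, and its image is analytic by Remmert's theorem. ∎

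## 5. Compact leaves

### 5.1 Local stability

**Proposition 5.1.** *Let $\tilde L$ be a compact component of $E_0$. For every sufficiently small ball $V$ about $0$, there is a connected open neighbourhood $Y\subset E$ of $\tilde L$ with the following properties.*

1. *The map $\varepsilon:Y\to V$ is proper and surjective, with fibre $\tilde L$ over $0$. As $V$ shrinks, these $Y$ form a basis of neighbourhoods of $\tilde L$.*
2. *If $H\subset U(q)$, two points of $Y$ have the same image in $X$ only if they lie in the same $H$-orbit.*
3. *If $L$ contains a point $x$ with $\operatorname{codim}_xS\ge2$, then $Y\to V$ has connected fibres.*

A finite group of germs is conjugate to a unitary group. So the hypothesis in (2) can always be arranged by replacing $\tilde L$ with some $\gamma_*\tilde L$.

*Proof.* (1) The set $E_0\setminus\tilde L$ is closed in $E$. Choose a relatively compact open neighbourhood $N$ of $\tilde L$ with $\overline N\cap E_0=\tilde L$. Let $V$ be disjoint from the compact set $\varepsilon(\partial N)$, and put
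$$Y=N\cap\varepsilon^{-1}(V)=\overline N\cap\varepsilon^{-1}(V).$$
Then $Y\to V$ is proper, which also gives the statement about neighbourhoods. The image of each component of $Y$ is closed, analytic and has interior points, so it equals $V$. Thus every component meets $\tilde L$, and $Y$ is connected.

(2) The linear group $H$ acts on $E$ by composition. Since $\rho$ is a local homeomorphism, the set
$$\{(e,e'):\rho(e)=\rho(e'),\ e'\notin He\}$$
is closed in $E\times E$. It misses the compact set $\tilde L\times\tilde L$, so it misses $Y\times Y$ when $V$ is small.

(3) The sheaf $\mathcal A=(\varepsilon|_Y)_*\mathcal O_Y$ is coherent and contains $\mathcal O_V$. Let $g\in\mathcal A_0$. By the maximum principle, $g$ is locally constant on the fibres of $\varepsilon$. By Theorem 3.1, $g=G\circ\varepsilon$ near a point of $\tilde L$ above $x$, for some $G\in\mathcal O_{V,0}$.

By (1), the preimage in $Y$ of a small ball is connected, so the equality holds on that whole preimage. Hence $\mathcal A_0=\mathcal O_{V,0}$. By coherence, $\mathcal A=\mathcal O_V$ near $0$, and there the fibres are connected. ∎

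### 5.2 Proof of Theorem B(2)

The use of cycle spaces for this purpose is classical; compare [GM].

Let $X\subset\overline X$ be the given compactification. By (Q3), choose a modification $\mu:X'\to\overline X$ with $X'$ a compact Kähler manifold. Put $p=n-q$.

Take $Y\to V$ as in Proposition 5.1(1) and (2). Choose a ball $V_1\subset V$ disjoint from its translates by the non-trivial elements of $H$. Then $\rho$ identifies the part of $Y$ over $V_1$ with an open subset of $X$.

Its preimage $Y'\subset X'$ has a proper surjective map $F:Y'\to V_1$. By Sard's theorem, we may shrink $V_1$ to a ball over which $F$ is a submersion. Replace $Y'$ by one of its components. The fibres of $F$ are then connected compact $p$-dimensional manifolds.

Let $\kappa:V_1\to\mathscr C$ be the classifying map, where $\mathscr C$ is the relevant connected component of the cycle space. By (Q4), $\mathscr C$ is compact. A $p$-cycle supported in $Y'$ is a sum of fibres of $F$, by the maximum principle. If it belongs to $\mathscr C$, comparing volumes shows that it is a single fibre. Thus $\kappa$ is injective with open image.

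It follows that the graph $Z_1$ of $\kappa\circ F$ is open in the incidence set in $\mathscr C\times X'$. Let $Z$ be the irreducible component of the incidence set containing $Z_1$. It is compact of dimension $n$. The projection $e:Z\to X'$ is surjective and generically finite, say of degree $d$. The other projection $r:Z\to C:=r(Z)$ has image of dimension $q$.

Let $Z^\circ$ be the set of smooth points $z\in Z$ satisfying the following conditions:

- $\mu e(z)\in X\setminus S$, and $\mu e$ is a local biholomorphism at $z$;
- $r(z)$ is a smooth point of $C$, and $r$ is a submersion at $z$.

It is obtained from $Z$ by successively removing nowhere dense closed analytic sets, so it is connected and dense. The rank $p$ subbundles $\ker dr$ and $(\mu e)^*T_{\mathcal F}$ of $TZ^\circ$ agree on $Z^\circ\cap Z_1$. Hence they agree on all of $Z^\circ$.

Define
$$\psi:X'\dashrightarrow\operatorname{Sym}^dC,\qquad y\longmapsto\sum_{z\in e^{-1}(y)}r(z).$$
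This map is meromorphic. Indeed, its graph is the image of those components of the $d$-fold fibre product of $Z$ over $X'$ that dominate $X'$ and lie in no diagonal.

Near a general point, $\psi$ lifts to $(rs_1,\dots,rs_d)$, where the $s_i$ are the local inverses of $e$. Each $rs_i$ has differential with kernel $T_{\mathcal F}$. Since $C^d\to\operatorname{Sym}^dC$ is finite, $\psi$ is locally constant along $\mathcal F$ and has generic rank $q$.

By (Q3), the image of $\psi$ is bimeromorphic to a compact Kähler manifold $B$. The induced map $X\dashrightarrow B$ is a complete first integral. ∎

### 5.3 Most leaves have no holonomy

The following is the argument of Epstein, Millett and Tischler [EMT].

**Lemma 5.2.** *The union of the leaves with non-trivial holonomy lies in a countable union of nowhere dense locally closed analytic sets.*

*Proof.* Take a countable atlas $(f_i)$. By second countability, there are countably many biholomorphisms between connected open subsets of $\mathbb C^q$ whose germs include all the transition germs. Form all finite composites of these, and restrict each to the components of its domain. This gives a countable set $\mathcal P$.

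Suppose $x\in U_i$ lies on a leaf with non-trivial holonomy, and put $t=f_i(x)$. Some path in $E_t$ joins $(f_i)_x$ to $\gamma\circ(f_i)_x$, with $\gamma\ne\mathrm{id}$. Covering its projection by finitely many $U_j$ expresses $\gamma$ as a composite of transition germs. So $\gamma$ is the germ at $t$ of some $g\in\mathcal P$ other than the identity.

Thus $x\in f_i^{-1}(\operatorname{Fix}g)$. There are countably many such sets, and each is nowhere dense and locally closed analytic. ∎

## 6. The orbifold of leaves

Call a family of open sets $Y_i\subset E$ *admissible* if:

- the sets $V_i=\varepsilon(Y_i)$ are open;
- the sets $\rho(Y_i)$ cover $X$;
- each fibre $Y_{i,t}=Y_i\cap E_t$, for $t\in V_i$, is a connected component of $E_t$.

Put $Y=\coprod Y_i$ and $T=\coprod V_i$. Let $R$ be the groupoid of germs of biholomorphisms $\gamma:(V_i,t)\to(V_j,t')$ such that $\gamma_*Y_{i,t}=Y_{j,t'}$. Since $\gamma_*$ maps components to components, this holds as soon as $\gamma_*y\in Y_j$ for a single $y\in Y_{i,t}$.

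**Lemma 6.1.** *Let $M$ be a smooth effective Deligne–Mumford stack, not necessarily separated. Let $\pi:X\to M$ be a surjective map with connected fibres that defines $\mathcal F$. Let $(V_i\to M)$ be an étale atlas by open subsets of $\mathbb C^q$.*

*Then the spaces $Y_i=X\times_MV_i$ form an admissible family, and $T\times_MT=R$. In particular, the fibres of $\pi$ are the holonomy coverings, and the isotropy groups of $M$ are the holonomy groups.*

*Proof.* By effectivity, $R'=T\times_MT$ is a groupoid of germs. A point $y\in Y_i$ determines a germ of a chart, namely the germ of $Y_i\to V_i$ at $y$, read on $X$. This gives a local homeomorphism $Y_i\to E$.

We have $Y\times_XY\cong Y\times_TR'$. If $(y,y')$ corresponds to $(y,\gamma)$, the germ determined by $y'$ is $\gamma$ composed with the germ determined by $y$. Cancellation now shows that $Y_i\to E$ is injective. It also shows that, for a germ $\gamma:(V_j,t')\to(V_i,t)$,
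$$\gamma_*Y_{j,t'}\cap Y_{i,t}\neq\emptyset\iff\gamma\in R'\iff\gamma_*Y_{j,t'}=Y_{i,t}.$$
The open sets $\gamma_*Y_{j,t'}$ cover $E_t$, so $Y_{i,t}$ is both open and closed in $E_t$. It is non-empty and connected, so it is a component. The displayed equivalences give $R'=R$. ∎

**Proposition 6.2.** *Suppose $\operatorname{codim}S\ge2$ and every leaf is compact with finite holonomy. Then $\mathcal F$ is defined by a proper surjective map $\pi:X\to M$, with connected fibres, onto an orbifold. Every pair as in Lemma 6.1 is equivalent to $(M,\pi)$.*

*Proof.* By Proposition 5.1, admissible families exist. Fix one.

Each map $Y_i\to V_i$ is proper. To see this, apply Proposition 5.1 to the compact component $Y_{i,t}$, after a translation. Over a small ball, the resulting proper neighbourhood lies in $Y_i$. Its fibres are components of the fibres of $\varepsilon$, so they coincide with those of $Y_i$.

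*$R$ is open in the groupoid of all germs of $T$.* Let $\gamma\in R$ go from $(V_i,t)$ to $(V_j,t')$, and choose a representative. The condition $\gamma_*y\in Y_j$ is open in $y$ and holds on $Y_{i,t}$. By properness it holds on all nearby fibres, and these are non-empty. So the nearby germs of $\gamma$ lie in $R$. Thus $R\rightrightarrows T$ is an effective étale groupoid.

*$R$ is proper.* Define $c:Y\times_XY\to R$ by $y'=c(y,y')_*y$. This map is holomorphic and surjective. Its composite with $R\to T\times T$ is proper, because $Y\times_XY$ is closed in $Y\times Y$. Hence $R\to T\times T$ is proper, and $M=[T/R]$ is an orbifold.

*The map $\pi$.* The pair $(\varepsilon,c)$ is a morphism of groupoids, so it induces $\pi:X=[Y/(Y\times_XY)]\to M$. The map
$$Y\times_XY\to Y\times_TR,\qquad(y,y')\mapsto(y,c(y,y')),$$
is a bijection between spaces étale over $Y$, hence an isomorphism. Therefore $X\times_MT=Y$. It follows that $\pi$ is proper and surjective, has connected fibres, and defines $\mathcal F$.

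*Uniqueness.* The union of two admissible families is admissible. The groupoid of either family is a full subgroupoid of that of the union, and it meets every orbit. So all admissible families give equivalent pairs $(M,\pi)$. By Lemma 6.1, every pair arises from an admissible family. ∎

Since $\pi$ need not be flat, we cannot algebraize $M$ through a flat groupoid $X\times_MX$, as is done in [TV]. We use its frame bundle instead.

**Proposition 6.3.** *In Proposition 6.2, suppose $X$ is a proper algebraic space. Then $\pi$ is the analytification of a morphism onto a smooth proper effective algebraic Deligne–Mumford stack.*

*Proof.* Put $G=\mathrm{GL}_q$. Consider the projective bundles
$$\mathcal Q=\mathbb P\big(\mathcal Hom(\mathcal O^q,T_M)\oplus\mathcal O\big)\to M,\qquad Q=X\times_M\mathcal Q\to X.$$
The group $G$ acts on both by precomposition. By GAGA, $\pi^*T_M$ is algebraic. So $Q$ is a proper algebraic space with an algebraic $G$-action.

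Let $P$ be the coarse space of $\mathcal Q$, which is a normal compact complex space. The natural map $r:Q\to P$ is surjective and equivariant. By (Q5), both $P$ and $r$ are algebraic.

The graph of the action on $P$ is the image of the graph of the action on $Q$ under the proper morphism $\mathrm{id}_G\times r\times r$. It is therefore Zariski closed, and the action on $P$ is algebraic.

A finite group of germs acts faithfully on the tangent space. Hence the frame bundle $\mathrm{Fr}\subset\mathcal Q$ of $M$ has trivial isotropy groups. It is thus a smooth open subset of $P$. Its complement is analytic, so it is Zariski open.

The algebraic stack $[\mathrm{Fr}/G]$ has analytification $M$. It is therefore smooth, separated, effective and Deligne–Mumford. Restricting $r$ to the frame bundle of $\pi^*T_M$ gives an algebraic morphism $X\to[\mathrm{Fr}/G]$ with analytification $\pi$. This morphism is surjective and $X$ is proper, so the target is proper. ∎

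## 7. Proofs of Theorem A and the corollaries

*Proof of Theorem A.* The implication (a)⇒(c) is Theorem B(2). The implication (c)⇒(d) follows from Theorem B(1), because $X$ is compact. Baire's theorem gives (d)⇒(b), and Lemma 5.2 gives (b)⇒(a).

Suppose $\operatorname{codim}S\ge2$. Proposition 6.2 gives (d)⇒(e) and uniqueness. Under (e), the map $\pi$ is proper, so Lemma 6.1 gives (d). The same lemma describes the fibres and the isotropy groups. Algebraicity is Proposition 6.3. ∎

The hypothesis that $X$ is in class $\mathcal C$ was used only for (a)⇒(c).

*Proof of Corollary C.* By (Q7), the analytification of $\mathcal F$ is locally $f^*(0)$. The critical set of $f$ is the singular set of $\mathcal F$. By Corollary 3.2, these maps $f$ form a Haefliger structure with $\operatorname{codim}S\ge2$.

Condition (1) is (a). Condition (2) gives a complete first integral with values in $\mathbb P^q$. In either case, Theorem A gives an algebraic morphism $\pi:X\to M$.

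The derived foliations $\pi^*(0)$ and $\mathcal F$ are transversely smooth. They have the same conormal subsheaf of $\Omega_X^1$, namely the one generated by the differentials of the charts. By (Q7) they are equivalent, which proves (3).

Conversely, assume (3). By Corollary 3.2, $\pi$ defines the Haefliger structure, so (1) follows from Theorem A. Pulling back rational functions from the $q$-dimensional coarse space of $M$ gives (2). ∎

If $\mathcal F$ is flat, so is $\pi$, because its local lifts are charts. If $\mathcal F$ is also locally connected, the leaf space of [TV, §6.2] satisfies the hypotheses of Lemma 6.1. By Proposition 6.2 it is then $M$. So Corollary C recovers the whole theorem quoted in §1.1.

*Proof of Corollary D.* By (Q6) and Corollary 3.2, the foliation is a Haefliger structure with $\operatorname{codim}S\ge3$. By (Q3), the image of the given meromorphic map is bimeromorphic to a compact Kähler manifold. So (c) holds, and hence (e). ∎

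## 8. Examples

### 8.1 Foliations not covered by the earlier theorem

**Example 1: flat but not locally connected.** Let
$$X=\{ax^2+by^2+cz^2=0\}\subset\mathbb P^2_{[a:b:c]}\times\mathbb P^2_{[x:y:z]},$$
foliated by the first projection. It is a smooth threefold, and $S=\{ax=by=cz=0\}$ is a curve.

On the open set $a=z=1$, the projection is $(b,x,y)\mapsto(b,-x^2-by^2)$. In any neighbourhood of the origin, the fibre over $(0,c)$, for small $c\ne0$, meets both of the disjoint lines $x=\pm\sqrt{-c}$. Hence no small neighbourhood of the origin has a chart with connected fibres.

**Example 2: not flat.** Let
$$X=\{au+bv+cw=0\}\subset\mathbb P^3_{[a:b:c:d]}\times\mathbb P^2_{[u:v:w]},$$
foliated by the first projection. It is a smooth fourfold. The general leaf is a line. The leaf over $[0:0:0:1]$ is a plane, and this plane is $S$.

In both examples $\operatorname{codim}S=2$, so Corollary C applies.

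### 8.2 The remaining hypotheses cannot be dropped

Let $A=\mathbb C^2/\Lambda$ be an abelian surface. Choose linear coordinates $(y,z)$ such that no non-zero element of $\Lambda$ has $z=0$.

**Example 3: tameness.** On $X=\mathbb P^1\times A$, consider the multivalued map
$$([s_0:s_1],y,z)\longmapsto([s_0:s_1:s_1y],\,z)\in\mathbb P^2\times\mathbb C.$$
Translation by $(\lambda_1,\lambda_2)\in\Lambda$ changes it by the automorphism
$$([u_0:u_1:u_2],z)\mapsto([u_0:u_1:u_2+\lambda_1u_1],\,z+\lambda_2).$$
So it defines a Haefliger structure with $q=3$.

Outside the divisor $\{s_1=0\}$, the charts are local biholomorphisms and the leaves are points. Thus (a), (b) and (c) hold. Inside the divisor, the leaves are the injectively immersed lines $z=\text{const}$, which are not compact. So (d) fails.

Near the divisor the charts are $(s,y,z)\mapsto(s,sy,z)$, and they have connected fibres on polydiscs. Hence the implication (a)⇒(d) holds under hypothesis 1 of §1.1 alone, and under hypothesis 2 alone, but not under hypothesis 3 alone. Taking a product with $\mathbb P^1$ gives the same phenomenon with $q<n$.

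**Example 4: transverse smoothness.** On $\mathbb P^2\times A$, use instead
$$([s_0:s_1:s_2],y,z)\longmapsto([s_0:s_1:s_2:s_1y:s_2y],\,z)\in K\times\mathbb C,$$
where $K\subset\mathbb P^4$ is the quadric cone $u_1u_4=u_2u_3$. This map is a local isomorphism outside the codimension 2 set $\{s_1=s_2=0\}$. The leaves inside that set are again non-compact lines. So stability fails if the local models $\mathbb C^q$ are replaced by normal hypersurface singularities.

**Example 5: codimension 2 in (e).** On $\mathbb P^1$, take the charts $z^2$ on $\mathbb C$ and $1/z$ on $\mathbb P^1\setminus\{0\}$. They are flat, and all leaves are points with trivial holonomy, so (d) holds. If (e) held, Lemma 6.1 would make the maps $X\times_MV_i\to V_i$ injective. This is impossible near $z=0$.

**Example 6: class $\mathcal C$.** Let $\tilde X\subset(\mathbb P^1)^3$ consist of the points with at most one coordinate equal to $0$ and at most one equal to $\infty$. Put
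$$m(z)=\sum_{i=1}^3\frac{|z_i|^2}{1+|z_i|^2}.$$
For $z\in\tilde X$, the function $r\mapsto m(rz)$ on $\mathbb R_{>0}$ has positive derivative. Its limit is at most $1$ as $r\to0$ and at least $2$ as $r\to\infty$. The compact set $\{m=3/2\}$ lies in $\tilde X$, so $\tilde X\cong\{m=3/2\}\times\mathbb R_{>0}$.

Therefore $X=\tilde X/(z\sim2z)$ is a compact complex manifold, and $(z_1,z_2)$ defines a regular foliation on it. The leaf over $(1,1)$ is $\mathbb P^1$, with trivial holonomy. The leaf over $(0,1)$ is $\mathbb P^1\setminus\{0\}$, which is not compact.
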